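# Teukolsky on slowly-rotating Kerr-de Sitter: a short proof of the $\Lambda$-uniform estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Szeftel and Touati proved energy, Morawetz and $r^p$-weighted estimates for the Teukolsky equation on slowly-rotating Kerr-de Sitter, with constants that stay bounded as the cosmological constant $\Lambda$ tends to $0$. We give a short proof of their theorem, with the same weights and the same number of derivatives. In the variable $1/r$, the Regge-Wheeler system follows by differentiating one scalar equation twice, and uniformity in $\Lambda$ comes from one pointwise inequality. Trapping is treated with a vectorfield multiplier and Plancherel's theorem, without pseudodifferential calculus or spheroidal harmonics.

## 1. Introduction

The Kerr-de Sitter metrics are the rotating black hole solutions of the Einstein vacuum equations $\mathbf{Ric}(\mathbf g)=\Lambda\mathbf g$ with $\Lambda>0$. As $\Lambda\to0$ they converge to Kerr on compact sets. Meanwhile the cosmological horizon recedes to $r\sim\Lambda^{-1/2}$ and its surface gravity tends to zero, so estimates based on its redshift degenerate. This article concerns estimates that survive the limit.

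### 1.1. Black hole stability and the Teukolsky equation

For fixed $\Lambda>0$, slowly-rotating Kerr-de Sitter is nonlinearly stable [HV]. Morawetz estimates for scalar waves are studied in [HMV, Mav].

For $\Lambda=0$, the stability theory rests on the Teukolsky equation for an extreme curvature component $A$. The physical space Chandrasekhar transformation of [DHR1] turns it into a Regge-Wheeler equation for a second derivative $\mathfrak q$ of $A$. This gave estimates on slowly-rotating Kerr [Ma, DHR2] and on its perturbations [GKS].

Fang, Szeftel and Touati [FST] extended these estimates to Kerr-de Sitter, uniformly in $\Lambda$ and up to the cosmological horizon. They use the tensorial formalism of [GKS] and the pseudodifferential method of [TT]. We know of no other proof of their theorem.

### 1.2. Rough statement of the result

**Theorem 1.1** (Rough version of Theorem 4.1). *On slowly-rotating Kerr-de Sitter, the energy, Morawetz and $r^p$-weighted norms of $(\mathfrak q,A)$, of every order and for $0<p<2$, are bounded by the initial data with constants independent of small $\Lambda>0$.*

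The theorem is due to [FST], from which we take the definitions but no estimate.

### 1.3. Sketch of the proof

**The wave-transport system.** In the variable $x=1/r$, the metric is described by a quartic $\mu(x)$ with constant term $-\Lambda/3$. The Chandrasekhar transformation becomes a second derivative in $x$, and the Leibniz rule gives the system with its exact coupling. For $\Lambda=0$ this is Ma's system [Ma]. Möbius changes of $r$ in the Kerr-de Sitter Teukolsky equation go back at least to [STU].

**The far region.** We use the redshift and $r^p$ methods of [DR1, DR2]. The $r^p$ estimates and the transport estimates of all orders reduce to
$$x\mu'-(2-p)\mu\ge px^2-Cx^3,$$
in which $\Lambda$ has the good sign. No lower order correction of the $r^p$ current is needed. The same multiplier gives the estimate in the external region.

**Trapping.** One vectorfield multiplier has a nonnegative bulk, up to a term $\langle Zu,Su\rangle$ and harmless errors. Here $Z$ is a Killing field of size $O(a)$, and the symbol of $S$ vanishes on trapped geodesics. Lemma 6.2 shows that this term is a commutator. Since it carries a factor $a$, it needs a bound and not a sign. This replaces the symbol division, sum of squares decomposition and subprincipal analysis of [FST].

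Frequency-dependent corrections of the Schwarzschild multiplier come from [TT, DR3]. For $\Lambda=0$, $S$ is a multiple of the trapping operator of He and Klainerman [HK1, HK2]. They treat scalar waves by the method of [AB], which requires extra derivatives.

**Closing the estimates.** As in [Ma, DHR2, GKS], $A$ is recovered by transport, and the coupling cancels at top order in the energy identity. Higher derivatives follow from the usual commutation with Killing fields and elliptic estimates.

### 1.4. Organization of the article

Sections 2 and 3 introduce the spacetime and the system, and Section 4 states the theorem. Sections 5 and 6 treat the wave equation and Section 7 the transport equations. Section 8 concludes. Appendix A puts the Teukolsky equation in scalar form.

## 2. The Kerr-de Sitter spacetime

### 2.1. Frames, coordinates and regions

Scale the mass to $M=1$. In Boyer-Lindquist coordinates put $z=\cos\theta$, $q=r+iaz$, $\gamma=\Lambda a^2/3$, and
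$$\Delta=(r^2+a^2)(1-\tfrac\Lambda3r^2)-2r,\qquad \Theta=(1-z^2)(1+\gamma z^2),$$
$$T=(1+\gamma)\partial_t,\quad \Phi=(1+\gamma)\partial_\phi,\quad \mathcal K=(r^2+a^2)T+a\Phi,\quad \mathcal H=\Phi+a(1-z^2)T.$$
Then $|q|^2\mathbf g^{-1}=\Delta\partial_r^2-\Delta^{-1}\mathcal K^2+\Theta\partial_z^2+\Theta^{-1}\mathcal H^2$. The ingoing principal frame is
$$e_3^{\rm in}=\frac{\mathcal K}\Delta-\partial_r,\qquad e_4^{\rm in}=\frac{\mathcal K+\Delta\partial_r}{|q|^2},\qquad e_1=-\frac{\sqrt\Theta}{|q|}\partial_z,\qquad e_2=\frac{\mathcal H}{|q|\sqrt\Theta}.$$

Fix $r_0$ large. Fix a cutoff $\chi(r)$ equal to $0$ in the *inner zone* $r\le r_0-1$ and to $1$ in the *outer zone* $r\ge r_0+1$. The global frame and coordinates of [FST] are
$$e_4=\lambda_0e_4^{\rm in},\qquad e_3=\lambda_0^{-1}e_3^{\rm in},\qquad \lambda_0=1-\chi+\chi|q|^2/\Delta,$$
$$d\tau=dt+(1+\gamma)(1-2\chi)\Big(\frac{r^2+a^2}\Delta-\frac1{r^2}\Big)dr,\qquad d\varphi=d\phi+(1+\gamma)(1-2\chi)\frac a\Delta\,dr.$$
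Let $\underline t=\tau+\int_{2r_0}^r\underline\chi$, where $\underline\chi$ rises from $0$ at $2r_0$ to $1$ at $3r_0$.

We work in $(1-\delta_H)r_H\le r\le(1+\delta_H)r_C$, where $r_H$ and $r_C$ are the event and cosmological horizons. The region $\mathcal D$ is of one of two types.

- *Internal:* $\mathcal D=\{\tau_1\le\tau\le\tau_2\}$ with $\tau_1\ge0$. Its past boundary is $\Sigma_-=\{\tau=\tau_1\}$.
- *External:* $\mathcal D=\{\underline t\ge0,\ \tau\le\tau_2,\ r\ge2r_0\}$ with $\tau_2\le0$. Its past boundary is $\Sigma_-=\mathcal D\cap\{\underline t=0\}$. Here $|\tau|\le r$.

We write $\Sigma(\tau)$ for the level sets of $\tau$ in $\mathcal D$, and $\mathcal S$ for the part of $\partial\mathcal D$ at the two extreme radii.

### 2.2. The variable $x=1/r$

Let $x=1/r\in[x_-,x_+]$, with primes denoting $x$-derivatives. Set
$$\mu=x^4\Delta=-\tfrac\Lambda3+(1-\gamma)x^2-2x^3+a^2x^4,\qquad Z=a\Phi+a^2T,\qquad k=x^2\mathcal K=T+x^2Z.$$
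We take $\delta_H,a,\Lambda$ small, so that $x\le8/15$. Since $\Lambda\lesssim x^2$,
$$-C\delta_Hx^2\le\mu\le x^2,\qquad \mu(x_\pm)\simeq-\delta_Hx_\pm^2,\qquad \mu'=2x+O(x^2).\tag{2.1}$$

Let $R$ be $\mu\partial_x$ in Boyer-Lindquist coordinates, and put
$$L=k-R,\qquad \underline L=k+R,\qquad Y=\underline L/\mu=r^2e_3^{\rm in}.$$
From now on $\partial_x$ refers to the coordinates $(\tau,x,\theta,\varphi)$. Then
$$L=\ell T-\mu\partial_x+2(1-\chi)ax^2\Phi,\qquad \underline L=\underline\ell T+\mu\partial_x+2\chi ax^2\Phi,\tag{2.2}$$
where $\underline\ell=2\chi(1+a^2x^2)+(1-2\chi)\mu$ and $\ell+\underline\ell=2(1+a^2x^2)$. In particular $\ell\underline\ell/\mu\simeq1$. We define
$$D=Y=\partial_x+T\ \text{ in the inner zone},\qquad D=-L/\mu=\partial_x-T\ \text{ in the outer zone}.$$
With $\sigma=1-\chi+\chi\mu$, the following vectorfields are regular everywhere:
$$E_3=\sigma Y,\qquad E_4=\frac x\sigma L,\qquad V=\frac x\sigma\big(L-(1-\chi)\underline L\big).$$
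Note that $V=-2xR$ in the inner zone and $V=E_4=-xD$ in the outer zone.

### 2.3. Conventions

Our unknowns have spin weight $2$. We regard them as functions of $(\tau,x)$ with values in $L^2(\mathbb S^2)$, whose norm and real inner product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. Let $\Omega=(\Omega_1,\Omega_2,\Omega_3)$ be the Lie derivatives along the rotations, with $\Omega_3=\partial_\varphi$. Spin $2$ harmonics have degree at least $2$, so
$$|\Omega v|^2\ge6|v|^2.$$

Put $\Gamma=\{T,x\partial_x,\Omega\}$ and $\widehat\Gamma=\{x^{-1}T,x\partial_x,\Omega\}$. Expressions such as $\Gamma^{\le s}v$ denote the vector of all the indicated derivatives. In identities, $O(x^j)$ is a $\tau$-independent coefficient whose $\Gamma$-derivatives of every order are bounded by multiples of $x^j$. For example, $\sigma/x=O(x)$. By (2.2), the families $\Gamma$, $\{E_3,E_4,\Omega\}$ and $\{E_3,V,\Omega\}$ generate each other with $O(1)$ coefficients.

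Implicit constants never depend on $a,\Lambda,\tau_1,\tau_2$. In Sections 5 and 6 they do not depend on $\delta_H$ either.

## 3. The Teukolsky wave-transport system

Let $A$ be a smooth anti-self-dual, symmetric traceless horizontal $2$-tensor of boost weight $2$. We assume that it solves the Teukolsky equation $\mathcal L(A)=0$, recalled in Appendix A. Define
$$\mathfrak q=\frac q{\bar q}\,r^2\,{}^{(c)}\nabla_3{}^{(c)}\nabla_3\Big(\frac{\bar q^4}{r^2}A\Big),$$
$$\phi_0=x^3q\bar q^3\lambda_0^{-2}A_{11},\qquad \phi_1=Y\phi_0,\qquad \phi_2=Y\phi_1.$$

**Lemma 3.1.** *We have $\phi_2=r\mathfrak q_{11}$ and*
$$\big(\mu Y^2-\mu'Y+\tfrac12\mu''-2kY+3k'+Q\big)\phi_0=0,\tag{3.1}$$
*where $k'=2xZ$ and $Q=\partial_z\Theta\partial_z+\Theta^{-1}(\mathcal H-i\Theta_z)^2-8iazT+\frac32\Theta_{zz}$.*

The proof is in Appendix A. The operator $Q$ commutes with $x,T,\Phi,L,\underline L$. Since $\Phi-i\Theta_z=(1+\gamma)(\partial_\varphi+2iz)-4i\gamma z(1-z^2)$, it expands as
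$$Q=Q_0+Q_1T+Q_2T^2,$$
where the $Q_i$ are smooth operators on the sphere commuting with $\Phi$, and:

- $Q_0$ is symmetric, and $Q_0-\sum\Omega_i^2-1$ has order two and size $O(\gamma)$;
- $Q_1$ is skew, of order one and size $O(a)$;
- $Q_2$ is a real function of $z$ of size $O(a^2)$.

**Proposition 3.2.** *Let $u_j=(x/\sigma)^{2-j}\phi_j$, $u=u_2$ and $\beta=\sigma'-\sigma/x$. Let*
$$\mathcal P=\mu^{-1}(R^2-k^2)+Q-\tfrac12\mu''.$$
*The $u_j$ are smooth on $\mathcal D$, and for $j=0,1$,*
$$\mathcal Pu=F:=-8Z\phi_1-12a^2\phi_0,\tag{3.2}$$
$$\big(E_3+(2-j)\beta\big)u_j=xu_{j+1},\tag{3.3}$$
$$Qu_j=E_4u_{j+1}+O(1)(u_0,u_1,Zu_0,Zu_1).\tag{3.4}$$

*Proof.* Equation (3.3) restates $Y\phi_j=\phi_{j+1}$. The function $u_0$ is $r^3A_{11}$ times a smooth nonvanishing function of $(x,z)$, so all the $u_j$ are smooth. Apply $Y$ to (3.1) twice, using $Yx=1$:
$$\big(\mu Y^2-2kY+k'-\tfrac12\mu''+Q\big)\phi_1=-\big(\tfrac12\mu'''+6Z\big)\phi_0,$$
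$$\big(Y\mu Y-2kY-k'-\tfrac12\mu''+Q\big)\phi_2=-8Z\phi_1-12a^2\phi_0.$$
The second equation is (3.2), because $R=\mu Y-k$. Since $\mu Y^2-2kY=-LY$, multiplying the first equation by $x/\sigma$ gives (3.4) for $j=1$. Multiplying (3.1) by $(x/\sigma)^2$ gives it for $j=0$, because $(x\mu/\sigma)'=O(1)$. ∎

Note that $F=O(x)Zu_1+O(a^2x^2)u_0$.

## 4. Main theorem

### 4.1. Norms

Fix $\delta\in(0,1)$ and a small $\delta_{\rm trap}>0$. Let $p\in[\delta,2-\delta]$ and $p_*=\min(p,1-\delta)$. In Sections 4.1 and 4.2, the measures on $\mathcal D$, on $\Sigma(\tau)$ or $\Sigma_-$, and on $\mathcal S$ are $r^2dr\,d\tau$, $r^2dr$ and $r^2d\tau$.

Let $\mathbf 1_{\rm nt}$ be the indicator of $|1-3/r|>\delta_{\rm trap}$. Let $\chi_{\rm nt}$ be a cutoff vanishing near $r=3$ and equal to $1$ for $r\ge4$. For $\mathfrak q$, set
$$\begin{aligned}
\mathbf E_p[\mathfrak q](\tau)&=\int_{\Sigma(\tau)}r^{p-2}|\nabla_4(r\mathfrak q)|^2+r^{-2}|\nabla_3\mathfrak q|^2+|\nabla\mathfrak q|^2+r^{p_*-2}|\mathfrak q|^2,\\
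\mathbf B_p[\mathfrak q]&=\int_{\mathcal D}r^{-2}|\nabla_R\mathfrak q|^2+r^{p-3}|\mathfrak q|^2+\mathbf 1_{\rm nt}\big(r^{p-1}|(\nabla_4,\nabla)\mathfrak q|^2+r^{-1-\delta}|\nabla_3\mathfrak q|^2\big),\\
\mathbf F_p[\mathfrak q]&=\int_{\mathcal S}|\nabla_3\mathfrak q|^2+r^p|(\nabla_4,\nabla,r^{-1})\mathfrak q|^2.
\end{aligned}$$
For $A$, set
$$\begin{aligned}
\mathbf B_p[A]&=\int_{\mathcal D}r^{p+1}\big(r^4|(\nabla_3,\nabla_4,\nabla)\nabla_3A|^2+r^2|(\nabla_3,\nabla_4,\nabla)A|^2+|A|^2\big),\\
\mathbf E_p[A](\tau)&=\int_{\Sigma(\tau)}r^{p+2}\big(r^4\chi_{\rm nt}^2|\nabla_4\nabla_3A|^2+r^2|\nabla_R\nabla_3A|^2+r^2|(\nabla_3,\nabla_4)A|^2+|A|^2\big),
\end{aligned}$$
and let $\mathbf F_p[A]$ be the last integral taken over $\mathcal S$.

We write $\mathbf{BEF}_p=\mathbf B_p+\sup_\tau\mathbf E_p+\mathbf F_p$, and add the norms of $\mathfrak q$ and $A$. A superscript $s$ means that the norm is applied to $\mathfrak d^{\le s}\mathfrak q$ and $\mathfrak d^{\le s}A$, where
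$$\mathfrak d=\{\nabla_3,r\nabla_4,r\nabla\},\qquad \widehat{\mathfrak d}=\{r\nabla_3,r\nabla_4,r\nabla\}.$$

### 4.2. Precise statement

**Theorem 4.1.** *Fix $\delta$, $r_0$, $\delta_{\rm trap}$ as above, and then any sufficiently small $\delta_H>0$. There is $a_0>0$ with the following property. For every integer $s\ge0$ there are $\Lambda_0,C>0$ such that, if $|a|\le a_0$, $0<\Lambda\le\Lambda_0$ and $p\in[\delta,2-\delta]$, every smooth solution of $\mathcal L(A)=0$ satisfies*
$$\mathbf{BEF}^s_p[\mathfrak q,A]\le C\,\mathbf E_p^s[\mathfrak q,A](\tau_1)\qquad\text{on internal regions},$$
$$\mathbf{BEF}^s_p[\mathfrak q,A]\le C\int_{\Sigma_-}r^{p+2}|\widehat{\mathfrak d}^{\le s+3}A|^2\qquad\text{on external regions}.$$

**Remark 4.2.** This is the main theorem of [FST, §5], whose wave-transport system is the one derived from $\mathcal L(A)=0$. We have regrouped terms and dropped the factors $\delta_H$ from the fluxes. Our left-hand sides dominate theirs, and the right-hand sides are equivalent. The smallness of $a$ is left implicit in [FST]. The proof there chooses $\delta_H$ and $a$ after $\delta$, as we do. Our $a_0$ does not depend on $s$.

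### 4.3. Reduction to scalar norms

From now on the measures are $dx\,d\tau$, $dx$ and $d\tau$. Let $\varrho(x)$ be a cutoff equal to $0$ for $|1-3x|\le\delta_{\rm trap}/2$ and to $1$ for $|1-3x|\ge\delta_{\rm trap}$. Define the densities
$$\begin{aligned}
\mathsf e[v]&=x^{-p}|x\partial_xv|^2+|Tv|^2+|\Omega v|^2,\\
\mathsf b[v]&=|Rv|^2+x^{1-p}|v|^2+\varrho^2\big(x^{1-p}|\Gamma v|^2+x^{\delta-1}|Tv|^2\big),\\
\mathsf f[v]&=|Tv|^2+x^{2-p}\big(\delta_H|x\partial_xv|^2+|\Omega v|^2\big).
\end{aligned}$$
With $\|v\|^2=\int_{\mathcal D}x^{1-p}|v|^2$, the wave and transport norms are
$$\mathbf W[v]=\sup_\tau\int_{\Sigma(\tau)}\mathsf e[v]+\int_{\mathcal D}\mathsf b[v]+\int_{\mathcal S}\mathsf f[v],$$
$$\mathbf T[v]=\sup_\tau\int_{\Sigma(\tau)}x^{-p}|v|^2+\|v\|^2+\int_{\mathcal S}x^{2-p}|v|^2.$$
An index $j$ in a norm is summed over $j=0,1$. The total norm is
$$\mathbf N^s=\mathbf W[\Gamma^{\le s}u]+\mathbf T[\Gamma^{\le s}V^{\le1}u_j]+\|\Gamma^{\le s+1}u_j\|^2.$$
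It is finite because $\mathcal D$ is compact. In the internal and external cases respectively, the data norm is
$$\mathbf D^s=\int_{\Sigma_-}\mathsf e[\Gamma^{\le s}u]+x^{-p}|\Gamma^{\le s}V^{\le1}u_j|^2,\qquad \mathbf D^s=\int_{\Sigma_-}x^{-p}|\widehat\Gamma^{\le s+3}u_0|^2.$$
By (3.3), $u_1=O(1)\widehat\Gamma^{\le1}u_0$ and $u=O(1)\widehat\Gamma^{\le2}u_0$.

**Lemma 4.3.** *Theorem 4.1 follows from $\mathbf N^s\lesssim\mathbf D^s$.*

*Proof.* Use $(e_1,e_2)$ to identify horizontal tensors with tensors on the unit sphere, whose connection we denote by $\mathring\nabla$. By (A.1),
$$\nabla_3=c_3E_3+O(x^2),\qquad r\nabla_4=c_4E_4+O(x),\qquad r\nabla=c\mathring\nabla+O(1)(T,1).$$
All coefficients are smooth up to $x=0$, and $c_3,c_4,c$ are invertible. By (2.2), $r\mathfrak d^{\le s}\mathfrak q$ and $\Gamma^{\le s}u$ are therefore combinations of each other, with coefficients that are $O(1)$ together with their $\partial_x$-derivatives. Multiplication by such coefficients is bounded for $\mathsf e,\mathsf b,\mathsf f$.

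Changing variables from $r$ to $x$, we find that $\mathbf E^s_p[\mathfrak q]$ is equivalent to $\int_{\Sigma(\tau)}\mathsf e[v]+x^{-p_*}|v|^2$ with $v=\Gamma^{\le s}u$. Likewise $\mathbf B_p^s[\mathfrak q]+\mathbf F^s_p[\mathfrak q]\lesssim\mathbf W[v]$.

To bound the extra term, put $m=x^{1-p_*}-x_-^{1-p_*}$ and use Hardy's identity
$$(1-p_*)\int_{x_-}^{x_1}x^{-p_*}|v|^2=m|v|^2\big|_{x_1}-2\int_{x_-}^{x_1}m\Big\langle v,\frac{dv}{dx}\Big\rangle .$$
On $\Sigma(\tau)$ it bounds that term by $\int\mathsf e[v]$ and the value of $m|v|^2$ at the inner endpoint. In the internal case this endpoint is $x_+$, and the trace is bounded by $\int\mathsf e[v]$. In the external case the endpoint lies on $\Sigma_-$, and the same identity along $\Sigma_-$ bounds its contribution by $\mathbf D^s$.

We turn to $A$. The operator $\widehat E=x^{-1}E_3$ satisfies
$$\widehat Eu_j=u_{j+1}+O(1)u_j,\qquad [\widehat E,\Gamma]=O(1)(\widehat E,\Gamma).$$
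So for $i=0,1,2$, the quantities $r^{3+i}\nabla_3^i\mathfrak d^{\le s}A$ and $\Gamma^{\le s}u_i$ determine each other modulo those with smaller $i$. Moreover $V=O(1)(\chi_{\rm nt}E_4,R)$, while $E_4$ and $R$ are of the form $O(1)(V,E_3)$, and $E_3u_j=O(x)(u_j,u_{j+1})$. It follows that $\mathbf{BEF}^s_p[A]\lesssim\mathbf N^s$, and that $\mathbf D^s\lesssim\mathbf E^s_p[\mathfrak q,A](\tau_1)$ in the internal case. In the external case, $\widehat{\mathfrak d}$ and $\widehat\Gamma$ generate each other, so $\mathbf D^s$ is equivalent to the stated data norm. ∎

## 5. The wave operator, redshift and $r^p$-weighted estimates

### 5.1. The multiplier identity

Put $B=Q_1+2Q_2T$ and
$$\mathcal G=\big\langle(\tfrac12\mu''-Q_0-Q_1T)v,v\big\rangle+\langle Q_2Tv,Tv\rangle.$$
By the properties of the $Q_i$,
$$\mathcal G=|\Omega v|^2-6x|v|^2+O(a)\big(|\Omega v|^2+|Tv|^2\big)\ge\tfrac13|\Omega v|^2-C|a||Tv|^2.\tag{5.1}$$

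**Lemma 5.1.** *Let $\mathcal X=wL+\underline w\,\underline L+h$, with $w,\underline w,h$ real functions of $x$. Then*
$$-2\langle\mathcal Pv,\mathcal Xv\rangle=TJ^0+\partial_xJ^1+K,$$
*where*
$$\begin{aligned}
J^0={}&\mu^{-1}\big(\underline w\,\ell|\underline Lv|^2+w\underline\ell|Lv|^2+h\langle\underline\ell Lv+\ell\underline Lv,v\rangle\big)+(w\ell+\underline w\,\underline\ell)\mathcal G\\&+\tfrac12(\underline\ell-\ell)h'|v|^2-\langle Bv,\mathcal Xv\rangle,\\
J^1={}&w|Lv|^2-\underline w|\underline Lv|^2+\mu(\underline w-w)\mathcal G-2h\langle Rv,v\rangle+\mu h'|v|^2,\\
K={}&\underline w'|\underline Lv|^2-w'|Lv|^2+\big(2h-(\mu(\underline w-w))'\big)\mathcal G-2h\mu^{-1}\langle Lv,\underline Lv\rangle\\&+4x\langle Zv,\underline w\,\underline Lv-wLv\rangle-\big(\tfrac12\mu\mu'''(\underline w-w)+(\mu h')'\big)|v|^2.
\end{aligned}$$
*For $\mathcal X=T$ the identity holds with $K=0$, $J^1=-2\langle Rv,Tv\rangle$ and*
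$$J^0=\mu^{-1}\ell\underline\ell\,|Tv|^2+\mu|\partial_xv|^2+\mathcal G+O(a)|\Gamma v|^2.$$

*Proof.* For $X\in\{L,\underline L,T\}$, the symmetry properties of the $Q_i$ give
$$-2\langle(Q-\tfrac12\mu'')v,Xv\rangle=X\mathcal G-\tfrac12(X\mu'')|v|^2-T\langle Bv,Xv\rangle,$$
$$-2\langle(Q-\tfrac12\mu'')v,v\rangle=2\mathcal G-T\langle Bv,v\rangle.$$
The rest of $\mathcal P$ is
$$\mu^{-1}(R^2-k^2)=-\mu^{-1}L\underline L-2xZ=-\mu^{-1}\underline LL+2xZ.$$
Use the second expression against $\underline Lv$, the third against $Lv$, and the first against $v$ and $Tv$. The identities follow from the Leibniz rule, since for a function $g(\tau,x)$,
$$\mu^{-1}Lg=T(\ell g/\mu)-\partial_xg,\qquad \mu^{-1}\underline Lg=T(\underline\ell g/\mu)+\partial_xg.$$
For $\mathcal X=T$ this gives
$$J^0=\mu^{-1}\big(\langle\ell\underline Lv+\underline\ell Lv,Tv\rangle-\langle Lv,\underline Lv\rangle\big)+\mathcal G-\langle Bv,Tv\rangle,$$
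which we expand using (2.2). ∎

### 5.2. Estimates near the two horizons

For small $\nu>0$, the set $\{\mu\le2\nu\}$ has one component at each horizon. On it $D$ is defined and $\varrho=1$. Put $\mathcal P_n=\mathcal P+n\mu'D$, and let $\mathbf W_n$ be $\mathbf W$ with its densities multiplied by $x^{2n}$. A subscript set restricts the domain of integration.

**Proposition 5.2.** *Let $n\ge0$, and let $\nu$ and $\Lambda$ be small depending on $n$. On internal regions,*
$$\mathbf W_n[v]_{\{\mu\le\nu\}}\lesssim\int_{\Sigma_-\cap\{\mu\le2\nu\}}x^{2n}\mathsf e[v]+\|x^n\mathcal P_nv\|^2_{\{\mu\le2\nu\}}+\int_{\{\nu\le\mu\le2\nu\}}|\Gamma v|^2.$$
*On external regions,*
$$\mathbf W_n[v]\lesssim\int_{\Sigma_-}x^{2n-p}|\widehat\Gamma v|^2+\|x^n\mathcal P_nv\|^2.$$
*The smallness required of $a$ and $\delta_H$ does not depend on $n$.*

*Proof.* Replacing $\mathcal P$ by $\mathcal P_n$ in Lemma 5.1 replaces $K$ by $K_n=K-2n\mu'\langle Dv,\mathcal Xv\rangle$.

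*The outer zone.* Take
$$\mathcal X=x^{2n}\big((1+x^\delta)\underline L-x^{2-p}D\big).$$
Here $\ell=\mu$, $\underline\ell\simeq1$ and $2T=\underline L-\mu D-2x^2Z$. By (5.1), $J^0\simeq x^{2n}\mathsf e[v]$, and $-J^1\simeq x^{2n}\mathsf f[v]$ at $x_-$. The bulk is
$$\begin{aligned}x^{-2n}K_n={}&\big(2nx^{-1}+(2n+\delta)x^{\delta-1}\big)|\underline Lv|^2+\big((2n+2-p)x^{1-p}+O(x)\big)\mathcal G\\&+x^{1-p}\big((2n+1)x\mu'-(2n+2-p)\mu\big)|Dv|^2+\mathrm{Err},\end{aligned}$$
$$|\mathrm{Err}|\lesssim x^{2-p}|v|^2+x|Zv|\big(|\underline Lv|+x^{1-p}|xDv|\big)+n|xDv||\underline Lv|.$$
By (2.1),
$$(2n+1)x\mu'-(2n+2-p)\mu\ge(2n+p)x^2-Cx^3.$$
Since $x^{1-p}\le x^{\delta-1}$, the negative part of $\mathcal G$ is absorbed once $|a|\ll\delta$, for every $n$. By Cauchy-Schwarz, $\mathrm{Err}$ is bounded by a positive power of $x$ times the main terms. Thus $K_n\gtrsim x^{2n}\mathsf b[v]$ for small $x$. Finally $x^{p-1}|\mathcal Xv|^2\lesssim x^{4n}\mathsf b[v]$, which handles the source term.

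*The event horizon.* Take $\mathcal X=e^{-\lambda x}(D+L)$. Here $\underline\ell=\mu$, $\ell\simeq1$, $-\mu'\ge\frac14$ and $2T=L+\mu D-2x^2Z$. Again $J^0\simeq\mathsf e[v]$, and $J^1\simeq\mathsf f[v]$ at $x_+$. The bulk is
$$\begin{aligned}e^{\lambda x}K_n={}&\big(-(2n+1)\mu'-\lambda\mu\big)|Dv|^2+\lambda|Lv|^2+(\lambda-\lambda\mu+\mu')\mathcal G\\&+O\big(|v|^2+|Zv|(|Dv|+|Lv|)+n|Dv||Lv|\big).\end{aligned}$$
The negative part of $\mathcal G$ costs $C|a|\lambda(|Lv|^2+\mu^2|Dv|^2+|\Omega v|^2)$. For $\lambda$ large depending on $n$, we get $K_n\gtrsim\mathsf b[v]$ wherever $\lambda\mu\le\frac1{10}$.

*Conclusion.* In the internal case, multiply both multipliers by a cutoff equal to $1$ on $\{\mu\le\nu\}$ and supported in $\{\mu\le2\nu\}$, and integrate.

In the external case, use the first multiplier without a cutoff. The surface $\Sigma_-$ is a graph with $|d\tau/dx|\le x^{-2}$, so it contributes at most a multiple of
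$$\int_{\Sigma_-}|J^0|+x^{-2}|J^1|\lesssim\int_{\Sigma_-}x^{2n-p}|\widehat\Gamma v|^2.$$
Where $K_n$ is not coercive, $r$ is bounded, and hence so is $|\tau|$. There $|K_n|+\mathsf b[v]\lesssim\mathsf e[v]$, and Gronwall's inequality in $\tau$ removes this error. ∎

## 6. Energy and Morawetz estimates

In this section $\mathcal D$ is internal.

**Proposition 6.1.** *For $\delta_H$, $a$ and $\Lambda$ small, and every smooth $v$,*
$$\mathbf W[v]\lesssim\int_{\Sigma_-}\mathsf e[v]+\|\mathcal Pv\|^2+\mathcal I[v],\qquad \mathcal I[v]=\sup_{\tau_*}\Big|\int_{\mathcal D\cap\{\tau\le\tau_*\}}\langle\mathcal Pv,Tv\rangle\Big|.$$

We use
$$f=-\frac{\mu'}{2x}=3x-1+\gamma-2a^2x^2,\qquad S=fk+2\mu Z.$$

### 6.1. The trapping lemma

**Lemma 6.2.** *Let $\nu>0$, let $g(x)$ be smooth and real, and let $a$ be small depending on $\nu$. If $v$ is smooth and compactly supported in $\{\mu\ge\nu\}$, then*
$$\Big|\int g\langle Zv,Sv\rangle\Big|\lesssim|a|\int|Rv|^2+|v|^2+|\mathcal Pv|^2.$$

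*Proof.* Work in Boyer-Lindquist coordinates and take the Fourier transform in $(t,\phi)$. Then $T,\Phi,Z,k,S$ become $i$ times
$$\omega,\qquad m,\qquad \hat z=am+a^2\omega,\qquad \hat k=\omega+x^2\hat z,\qquad \hat s=f\hat k+2\mu\hat z.$$
The operator $Q$ becomes a symmetric operator $\hat Q$ independent of $x$. With $W=\hat k^2/\mu$ and $\hat N=\widehat{\mathcal Pv}+\frac12\mu''\hat v$,
$$(\mu\hat v')'+W\hat v+\hat Q\hat v=\hat N,\qquad W'=\frac{2x\hat k\hat s}{\mu^2}.$$
By Plancherel's theorem, it suffices to bound $\int g\hat z\hat s|\hat v|^2dx$ by a multiple of $|a|\int(|\hat v'|^2+|\hat v|^2+|\hat N|^2)dx$. Let $C_1$ be large depending on $\nu$, and assume $C_1|a|\ll1$.

*Case $|m|\ge C_1|\omega|$.* Here $-\langle(\hat Q+W)\hat v,\hat v\rangle\gtrsim m^2|\hat v|^2$. Pairing the equation with $\hat v$ gives $m^2\int|\hat v|^2\lesssim\int|\hat N||\hat v|$. This suffices, since $|\hat z\hat s|\lesssim|a|m^2$.

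*Case $|m|<C_1|\omega|$.* Here $|\hat k|\ge|\omega|/2$, so $G=g\mu^2\hat z/(2x\hat k)$ has $C^3$ norm $O(a)$. Pair the equation with $2G\hat v'+G'\hat v$. The operator $\hat Q$ contributes the derivative of $G\langle\hat Q\hat v,\hat v\rangle$, and so drops out:
$$\int GW'|\hat v|^2=\int(G\mu'-2G'\mu)|\hat v'|^2+\tfrac12(\mu G'')'|\hat v|^2-\langle\hat N,2G\hat v'+G'\hat v\rangle.$$
Since $GW'=g\hat z\hat s$, the lemma follows. ∎

### 6.2. The Morawetz multiplier

Fix $\nu$ as in Proposition 5.2 with $n=0$. Let $\vartheta_1(x)$ be a cutoff equal to $1$ on $\{\mu\ge\nu\}$ and to $0$ on $\{\mu\le\nu/2\}$. Let $\vartheta_2$ be a cutoff equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\eta>0$, put
$$\vartheta=\eta\vartheta_1+(1-\eta)\vartheta_2(\eta\log|f|).$$
Then $\vartheta=1$ where $|f|\le e^{-2/\eta}$. The functions $\vartheta f$, $\vartheta'f$ and $\vartheta''f^2$ are $O(\eta)$ and supported in $\{\mu\ge\nu/2\}$.

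**Lemma 6.3.** *Take $\underline w=-w=f$ and $h=\mu f'-2x\vartheta f^2$ in Lemma 5.1. For $\eta$ small, and then $a$ and $\Lambda$ small,*
$$K+8x\vartheta\langle Zv,Sv\rangle\ge c\,\mathbf 1_{\{\mu\ge\nu\}}\mathsf b[v]-C|a|\,\mathsf b[v].$$

*Proof.* We have $-2f\mu'=4xf^2$ and
$$f^2|kv|^2+2\mu f\langle Zv,kv\rangle=|Sv|^2-2\mu\langle Zv,Sv\rangle.$$
With $U=-f\mu\mu'''-(\mu(\mu f')')'$, Lemma 5.1 therefore gives
$$\begin{aligned}K+8x\vartheta\langle Zv,Sv\rangle={}&\Big(4f'-\frac{4x\vartheta f^2}\mu\Big)|Rv|^2+\frac{4x\vartheta}\mu|Sv|^2+\big(U+(\mu(2x\vartheta f^2)')'\big)|v|^2\\&+(1-\vartheta)\big(4xf^2\mathcal G+8xf\langle Zv,kv\rangle\big).\end{aligned}$$
By the choice of $\vartheta$,
$$x\vartheta f^2/\mu=O(\eta),\qquad \vartheta f^2=O(\eta),\qquad (\mu(2x\vartheta f^2)')'=4x\mu\vartheta f'^2+O(\eta x).$$
When $a=\Lambda=0$ we have $-1\le f\le3/5$, and
$$4xf^2(6-6x)+U=\tfrac23x\,(1+3f+12f^2-26f^3)\ge\tfrac12x.$$
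Indeed $1+3f+12f^2\ge13/16$ for $f\le0$, and $3+12f-26f^2>0$ on $[0,3/5]$. In general the left side changes by $O(a^2x+\Lambda)$, and $\Lambda\lesssim\sqrt\Lambda\,x$.

Using (5.1) and $|\Omega v|^2\ge6|v|^2$, we get the lower bound
$$c\big(|Rv|^2+x|v|^2+(1-\vartheta)xf^2|\Omega v|^2+\vartheta|Sv|^2\big)-C|a|x(1-\vartheta)\big(|\Omega v|^2+|Tv|^2\big).$$
On $\{\mu\le\nu\}$ this is at least $-C|a|\mathsf b[v]$.

On $\{\mu\ge\nu\}$ we have $\vartheta\ge\eta$. Where also $\vartheta\ne1$, we have $|f|\ge e^{-2/\eta}$ and hence $|Tv|\lesssim|Sv|+|\Omega v|$. So the last term is absorbed for small $a$. What remains controls $\mathsf b[v]$, because $1-\vartheta\ge\frac12$ on the support of $\varrho$. ∎

### 6.3. Proof of Proposition 6.1

Put $\epsilon=|a|+\delta_H$ and $\mathsf e_0=|Tv|^2+|\mu||\partial_xv|^2+|\Omega v|^2$. At $x_\pm$ we have $R=\mu D\mp k$, so (2.1) gives
$$|Rv\pm Tv|^2+|kv-Tv|^2+|\mu|\big(|\Omega v|^2+|Tv|^2\big)\lesssim\epsilon\,\mathsf f[v].\tag{6.1}$$
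For the multiplier $T$, it follows that $\pm J^1\ge|Tv|^2-C\epsilon\mathsf f[v]$ at $x_\pm$. Also $J^0\ge c\,\mathsf e_0-C\epsilon\,\mathsf e[v]$. Hence
$$\mathcal E:=\sup_\tau\int_{\Sigma(\tau)}\mathsf e_0+\int_{\mathcal S}|Tv|^2\lesssim\int_{\Sigma_-}\mathsf e[v]+\mathcal I[v]+\epsilon\mathbf W[v].\tag{6.2}$$

For the Morawetz multiplier, $|J^0|\lesssim\mathsf e_0$ and $x^{p-1}|\mathcal Xv|^2\lesssim\mathsf b[v]$. By (6.1), $|J^1|\lesssim|Tv|^2+\epsilon\mathsf f[v]$ on $\mathcal S$.

It remains to bound the trapping term. Let $\chi_*=\chi_1(\tau)\chi_2(x)$, where $\chi_2=1$ on the support of $\vartheta$ and $\chi_2$ is supported in $\{\mu\ge\nu/4\}$. Take $\chi_1$ supported in $(\tau_1,\tau_2)$, equal to $1$ on $[\tau_1+1,\tau_2-1]$, with bounded derivatives. If $\tau_2-\tau_1\le2$, take $\chi_1=0$.

The errors due to $\chi_1$ lie in two time slabs of length one, where they are controlled by the energy. The commutator with $\chi_2$ is $[\mathcal P,\chi_2]=2\chi_2'R+(\mu\chi_2')'$, which is controlled by $\mathsf b$. So Lemma 6.2, applied to $\chi_*v$, gives
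$$\Big|\int_{\mathcal D}x\vartheta\langle Zv,Sv\rangle\Big|\lesssim|a|\big(\mathbf W[v]+\|\mathcal Pv\|^2\big).$$
With Lemma 6.3 we obtain
$$\int_{\{\mu\ge\nu\}}\mathsf b[v]\lesssim\mathcal E+\epsilon\mathbf W[v]+\|\mathcal Pv\|^2+\|\mathcal Pv\|\,\mathbf W[v]^{1/2}.\tag{6.3}$$
On $\{\mu\ge\nu\}$ we have $\mathsf e[v]\lesssim\mathsf e_0$. Thus (6.2), (6.3) and Proposition 5.2 bound all of $\mathbf W[v]$. The constants do not depend on $\epsilon$, so $\epsilon\mathbf W[v]$ can be absorbed. ∎

## 7. Transport estimates

In this section $\mathcal D$ is of either type.

**Lemma 7.1.** *Let $n\ge1$, and suppose that $|(E_3+n\beta)v|\le C_1x^2|v|+x|N|$. For $\Lambda$ small depending on $n$ and $C_1$,*
$$\mathbf T[v]\lesssim\int_{\Sigma_-}x^{-p}|v|^2+\|N\|^2.$$

*Proof.* Let $w=x^{-p}e^{-\lambda x}$. Since $\operatorname{div}E_3=\sigma'$,
$$\operatorname{div}\big(w|v|^2E_3\big)+wd\,|v|^2=2w\langle(E_3+n\beta)v,v\rangle,$$
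$$d=(2n-1)\sigma'-(2n-p)\frac\sigma x+\lambda\sigma.$$
By (2.1), $d\ge px-Cx^2+\lambda\sigma$. We claim that $d\ge\frac p2x+2C_1x^2$ for suitable $\lambda$ and $\Lambda$. Choose $x_1$ with $(C+2C_1)x_1\le p/4$. For $x\ge x_1$ we have $\sigma\gtrsim1$, and we take $\lambda$ large. For $x\le x_1$ we use $\sigma\ge-\Lambda\ge-C\sqrt\Lambda\,x$, and take $\Lambda$ small. This proves the claim.

Now integrate. The fluxes have the required signs and weights, because $E_3\tau\simeq1$, $\sigma(x_+)=1$ and $-\sigma(x_-)\simeq\delta_Hx_-^2$. In the external case the flux through $\Sigma_-$ is bounded using $x^{-2}|\sigma|\lesssim1$. ∎

**Proposition 7.2.** *For every $s\ge0$,*
$$\mathbf T[\Gamma^{\le s}V^{\le1}u_j]\lesssim\mathbf D^s+\mathbf W[\Gamma^{\le s}u]+\|\Gamma^{\le s}Zu_j\|^2.$$

*Proof.* In the outer zone $[E_3,V]=-\beta V+4x^2Z$. Since $[Y,L]=4xZ-\mu'Y$, we have everywhere
$$[E_3,V]=-\beta V+O(x^2)(V,E_3,Z),\qquad [E_3,\Omega]=O(x^2)\Omega.$$
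Moreover $T$ and $Z$ commute with $E_3$ and $V$. By (3.3), the vector $v=T^l\Omega^mV^nu_j$ satisfies
$$\big(E_3+(2-j+n)\beta\big)v=O(x^2)v+O(x)\,T^l\Omega^m\big(V^{\le n}u_{j+1},\,V^{<n}u_j,\,V^{<n}Zu_j\big).$$
Apply Lemma 7.1 for $l+m\le s$ and $l+m+n\le s+1$. We argue by induction on $n$, first for $j=1$ and then for $j=0$. For $j=1$ we use
$$\|\Gamma^{\le s}V^{\le1}u\|^2\lesssim\mathbf W[\Gamma^{\le s}u],$$
which holds because $V=-2xR$ wherever $\varrho\ne1$.

This bounds $\mathbf T[v]$ for all these $v$. In the outer zone $x\partial_x=-V+xT$, so they account for all of $\Gamma^{\le s}V^{\le1}u_j$.

For $r\le r_0+1$, $\partial_x$ is a combination of $E_3$, $T$ and $\Phi$. Commute each factor $E_3$ to the right and use (3.3). This leaves only the quantities $v$ and $\Gamma^{\le s}u$. In this bounded region, $\mathbf T[\Gamma^{\le s}u]\lesssim\mathbf W[\Gamma^{\le s}u]$. ∎

**Proposition 7.3.** *For $a$ small,*
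$$\mathbf T[V^{\le1}u_j]+\|\Gamma u_j\|^2\lesssim\mathbf D^0+\mathbf W[u].$$

*Proof.* Pair (3.4) with $x^{1-p}u_j$ and integrate over $\mathcal D$. On the left,
$$-\langle Qu_j,u_j\rangle\ge\tfrac12|\Omega u_j|^2-C|a||Tu_j|^2-T\langle Q_2Tu_j,u_j\rangle.$$
Since $Q_2\Phi$ is skew, $\langle Q_2Tu_j,u_j\rangle=(1+a^2x^2)^{-1}\langle Q_2ku_j,u_j\rangle$. Also $k=O(1)(V,E_3)$. So by (3.3), the boundary terms are bounded by $\mathbf D^0+\mathbf T[V^{\le1}u_j]+\mathbf W[u]$.

On the right, write $E_4=V+c(x)E_3$, with $c$ supported in $r\le r_0+1$, and integrate the $E_3$ term by parts. By (3.3) it obeys the same bound, and so does the $V$ term. Therefore
$$\|\Omega u_j\|^2\lesssim\mathbf D^0+\mathbf T[V^{\le1}u_j]+\mathbf W[u]+|a|\,\|\Gamma u_j\|^2.$$
Since $E_3,V,\Omega$ generate $\Gamma$, the same bound holds for $\|\Gamma u_j\|^2$. Insert Proposition 7.2 with $s=0$, note that $\|Zu_j\|\lesssim|a|\|\Gamma u_j\|$, and absorb. ∎

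## 8. Proof of the main theorem

By Lemma 4.3 we must show that $\mathbf N^s\lesssim\mathbf D^s$.

### 8.1. The case $s=0$

By (3.2), $\|F\|^2\lesssim a^2\mathbf N^0$. In the external case, Propositions 5.2 and 7.3 give $\mathbf N^0\lesssim\mathbf D^0+a^2\mathbf N^0$, and we are done.

In the internal case we use Proposition 6.1 instead, and it remains to show that $\mathcal I[u]\lesssim|a|\mathbf N^0$. Let $\chi_*$ be a cutoff as in Section 6.3 for the interval $[\tau_1,\tau_*]$. This time take $\chi_2$ supported near $x=1/3$ and equal to $1$ where $\varrho\ne1$.

On the support of $1-\chi_*^2$, $Tu$ is controlled by $\mathsf b[u]$ or, on the two unit slabs, by the energy. This part of $\mathcal I[u]$ is therefore $O(\|F\|\mathbf W[u]^{1/2})$. The term $a^2\int\chi_*^2\langle\phi_0,Tu\rangle$ is $O(a^2\mathbf N^0)$ after integrating by parts in $T$.

For the last term, put $v=\chi_*\phi_1$ and recall that $u=Y\phi_1$. Then
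$$\int\chi_*^2\langle Z\phi_1,Tu\rangle=\int\langle Zv,TYv\rangle+O(|a|\mathbf N^0).$$
Indeed, the commutators are $O(a)|\Gamma\phi_1|^2$, except for $\langle(Z\chi_*)\phi_1,\chi_*Tu\rangle$, which lies in the unit slabs. The operators $Z,T,Y$ commute and are skew. Their product is therefore skew, and $\int\langle Zv,TYv\rangle=0$.

Hence $\mathbf N^0\lesssim\mathbf D^0+|a|\mathbf N^0$. We now fix $a_0$ so that the last term is absorbed.

### 8.2. Higher-order estimates

Let $s\ge1$ and assume the estimate of order $s-1$. The functions $Tu_0$ and $\Phi u_0$ solve the same equation as $u_0$. With $\Xi=(1,T,\Phi)$, we therefore have
$$\mathbf W[\Gamma^{\le s-1}\Xi u]+\mathbf T[\Gamma^{\le s-1}\Xi u_j]+\|\Gamma^{\le s}\Xi u_j\|^2\lesssim\mathbf D^s.\tag{8.1}$$
In particular $\|\Gamma^{\le s}F\|^2\lesssim\mathbf D^s$, so the coupling is already controlled.

**Step 1: between the horizons.** This step is needed only in the internal case. We claim that for every $\nu>0$,
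$$\mathbf W[\Gamma^{\le s}u]_{\{\mu\ge\nu\}}\lesssim\mathbf D^s.\tag{8.2}$$
On $\{\mu\ge\nu/2\}$ we have $\mathcal P=\mu\partial_x^2+Q_0+O(1)\Gamma^{\le1}\Xi$. Interior elliptic estimates for $\mu\partial_x^2+Q_0$ on $\Sigma(\tau)$, together with (8.1), give the energy part of (8.2).

For the bulk part, note that $\mathcal P+C(T^2+\Phi^2)$ is elliptic in spacetime for large $C$. So for $v$ compactly supported in $\{\mu\ge\nu/2\}$,
$$\|v\|_{H^s}\lesssim\|\mathcal Pv\|_{H^{s-2}}+\|\Xi v\|_{H^{s-1}}.$$
Apply this to $v=\chi_*Gu$ with $G\in\{1,R,\varrho\Gamma\}$ and $\chi_*$ as in Section 6.3, where now $\chi_2=1$ on $\{\mu\ge\nu\}$. The unit slabs are controlled by the energy bound just proved. The terms $\Xi v$ and $\chi_*GF$ are controlled by (8.1).

For $G=1$, the commutator $[\mathcal P,\chi_*]u$ costs the local $H^{s-1}$ norm of $u$, which (8.1) bounds. This gives the local $H^s$ norm of $u$, for every $\nu$. That norm in turn bounds $[\mathcal P,\chi_*G]u$ in $H^{s-2}$ for the other choices of $G$. This proves (8.2).

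**Step 2: near the horizons.** In the inner and outer zones respectively,
$$\mathcal P=D\mu D\mp(2kD+k')+Q-\tfrac12\mu'',$$
and $D$ commutes with $Q$ and $\Omega$. For $v=\Omega^mD^nu$ with $m+n=s$, the Leibniz rule gives
$$x^n|\mathcal P_nv|\lesssim|\Gamma^{\le s}F|+|\Gamma^{\le s}\Xi u|+\gamma x^n|\Omega v|+\mathbf 1_{m\ge1}\,x^{n+1}|\Omega^mD^{n+1}u|.$$
The third term comes from $[\Omega^m,Q_0]$ and the fourth from $[\Omega^m,k]D$.

Apply Proposition 5.2 by induction on $m$, with $\nu$ small enough for all $n\le s$. The first two terms are bounded by (8.1). The third is absorbed for small $\Lambda$. The fourth is bounded by the estimate for $\Omega^{m-1}D^{n+1}u$. In the internal case, all terms on $\{\nu\le\mu\le2\nu\}$ are bounded by (8.2).

Now $\Gamma^{\le s}u$ is a combination of $\Gamma^{\le s-1}\Xi u$ and the quantities $x^nv$, with coefficients polynomial in $x$. Moving the factor $x^n$ inside $\mathsf e$ costs $x^{2n-p}|v|^2$ when $n\ge1$, and this is bounded by $\mathsf e[\Gamma^{\le s-1}u]$. We conclude that
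$$\mathbf W[\Gamma^{\le s}u]\lesssim\mathbf D^s.$$

**Step 3: the quantities $u_0$ and $u_1$.** Proposition 7.2 and (8.1) now give $\mathbf T[\Gamma^{\le s}V^{\le1}u_j]\lesssim\mathbf D^s$. Since $x\partial_x=O(1)(V,E_3,\Phi)$, this bound, (3.3) and (8.1) control every term of $\|\Gamma^{\le s+1}u_j\|$ except $\|\Omega^{s+1}u_j\|$. By (3.4) and the ellipticity of $Q_0$ on the sphere,
$$|\Omega^{s+1}u_j|\lesssim|\Gamma^{\le s}u|+|\Gamma^{\le s}\Xi(u_0,u_1)|.$$
The right side has already been bounded.

Thus $\mathbf N^s\lesssim\mathbf D^s$, and no further smallness of $a$ was used. This proves Theorem 4.1. ∎

## Appendix A. Proof of Lemma 3.1

We use the notation of [GKS]. On tensors of boost weight $b$, the conformal derivatives are $\nabla_3-2b\underline\omega$, $\nabla_4+2b\omega$ and $\nabla+b\zeta$. In this appendix they are written without the superscript $(c)$, and $\mathcal D=\nabla+i\,{}^*\nabla$. The Teukolsky operator of [FST, §4] is
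$$\begin{aligned}\mathcal L(A)={}&-\nabla_4\nabla_3A+\tfrac14\mathcal D\widehat\otimes(\overline{\mathcal D}\cdot A)-\big(\tfrac12\mathrm{tr}X+2\overline{\mathrm{tr}X}\big)\nabla_3A-\tfrac12\mathrm{tr}\underline X\,\nabla_4A\\&+\big(4H+\underline H+\overline{\underline H}\big)\cdot\nabla A+\big(-\overline{\mathrm{tr}X}\,\mathrm{tr}\underline X+2\overline P-\tfrac{2\Lambda}3+2H\cdot\overline{\underline H}\big)A.\end{aligned}$$
The null structure equation for $\mathrm{tr}\underline X$ reads
$$\nabla_4\mathrm{tr}\underline X=-\tfrac12\mathrm{tr}X\,\mathrm{tr}\underline X+\mathcal D\cdot\overline{\underline H}+\underline H\cdot\overline{\underline H}+2\overline P+\tfrac{4\Lambda}3.$$
Together with $A_{12}=-iA_{11}$, it shows that $\mathcal L(A)_{11}$ is the $11$ component of
$$-\big(\nabla_4+\tfrac12\mathrm{tr}X+2\overline{\mathrm{tr}X}\big)\big(\nabla_3+\tfrac12\mathrm{tr}\underline X\big)A+\big(\mathcal D_1+4H_1+\underline H_1\big)\big(\overline{\mathcal D}_1+\overline{\underline H}_1\big)A+3\overline PA.$$

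By conformal invariance we may compute in the ingoing frame. There $\underline\omega=0$, $2\omega=-\partial_r(\Delta/|q|^2)$, $\zeta=\Re H$, and
$$\mathrm{tr}X=\frac{2\Delta}{|q|^2q},\quad \mathrm{tr}\underline X=-\frac2{\bar q},\quad H_1=\frac{ia\sqrt\Theta}{|q|\bar q},\quad \underline H_1=-\frac{ia\sqrt\Theta}{|q|q},\quad P=-\frac2{q^3}.$$
Let $\varpi_\alpha=\mathbf g(\mathbf D_{e_\alpha}e_1,e_2)$. Modulo $e_2$ we have $[e_1,e_2]=2az|q|^{-2}T$, and Koszul's formula gives
$$\varpi_3=-\frac{az}{|q|^2}e_3(r),\quad \varpi_4=\frac{az}{|q|^2}e_4(r),\quad \varpi_1=0,\quad \varpi_2=\frac{\sqrt\Theta}{|q|}\Big(\frac{a^2z}{|q|^2}-\frac{\Theta_z}{2\Theta}\Big).\tag{A.1}$$
The horizontal connection acts on $A_{11}$ as $e_\alpha+2i\varpi_\alpha$.

Put $e=e_3^{\rm in}$ and $\psi=q\bar q^3A_{11}=r^3\phi_0$, with $A$ now in the ingoing frame. Since $e+2i\varpi_3=(\bar q/q)\,e\,(q/\bar q)$,
$$\mathfrak q_{11}=r^2e^2(r^{-2}\psi)=Yx^2Y(x^{-1}\phi_0)=x\phi_2.$$

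Multiplied by $|q|^2q\bar q^3$, the three terms of $\mathcal L(A)_{11}$ become
$$-\Big(\mathcal K+\Delta\partial_r-\Delta_r+\frac{3\Delta}{\bar q}\Big)\Big(e+\frac3{\bar q}\Big)\psi,$$
$$\Big(\Theta\partial_z-i\mathcal H-\frac{3ia\Theta}{\bar q}\Big)\Big(\partial_z+\frac{i\mathcal H+\Theta_z}\Theta+\frac{3ia}{\bar q}\Big)\psi,\qquad -\frac{6q}{\bar q^2}\psi.$$
On expanding, the terms containing $\bar q$ add up to
$$-\frac{6(\mathcal K-a\mathcal H)}{\bar q}+\frac{3(\Delta_r-ia\Theta_z)}{\bar q}-\frac{6(\Delta-a^2\Theta+q)}{\bar q^2}=-6qT+\tfrac12(\Delta_{rr}+\Theta_{zz}).$$
Here we used $\mathcal K-a\mathcal H=|q|^2T$ and an identity between polynomials in $r$ and $z$. Collecting the angular terms into $Q$, we obtain
$$\big(\Delta e^2+\Delta_re+\tfrac12\Delta_{rr}-2\mathcal Ke-6rT+Q\big)\psi=0.$$
Substituting $\psi=r^3\phi_0$, $e=x^2Y$, $\Delta=r^4\mu$ and $\mathcal K=r^2k$ gives (3.1). ∎
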